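\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Cat}{\mathbf{Cat}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-existence of large catenoids]{A non-perturbative obstruction to minimal catenoids in asymptotically Schwarzschildean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an asymptotically Schwarzschildean 3-manifold of non-zero mass contains no minimal surface asymptotic to a Euclidean catenoid of large neck. The mass need not be small, the center and the axis are arbitrary, and nothing is assumed about the topology of the surface or its distance from the catenoid. In fact the two ends must be displaced, relative to each other, by at least a universal multiple of the mass. Catenoids with displaced ends do exist, and the largeness of the neck is necessary even under positive scalar curvature.
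\end{abstract}

\maketitle

\section{Introduction}

Since the proof of the Positive Mass Theorem by Schoen and Yau \cite{SY79}, it has been known that the mass of an isolated gravitational system restricts the unbounded minimal surfaces that its spacelike slices can contain. For stable surfaces these restrictions are well understood \cite{Car16,CCE16}. The simplest unstable model is the catenoid, for which Carlotto and Mondino found the following obstruction.

\begin{theorem}[\cite{CM17}]\label{thm:CM}
On $\R^3\setminus B_{r_0}$ let $g_m=(1+\frac{m}{2|x|})^4\delta+e_m$, where $e_m$ is a continuous curve of tensors of class $O_2(|x|^{-2})$, differentiable at $m=0$ and with $e_0=0$. There is $\bar c$ with the following property. Let $\Omega_m$ be a continuous curve in $\mathscr C^2_b(S^1\times\R)$, differentiable at $m=0$, with $\Omega_0=0$ and each $\Omega_m$ tending to zero at infinity. Then there are no sequences $m_i\downarrow0$ and $c_i\geq\bar c$ such that the normal graph of $\Omega_{m_i}$ over the centered catenoid of neck $c_i$ is $g_{m_i}$-minimal.
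\end{theorem}

This statement concerns the first derivative in $m$ at the flat metric, and it does not exclude a catenoid in any single manifold. We know of no later strengthening, and subsequent work has mostly dealt with existence. Chodosh and Ketover \cite{CK18} and Mazet and Rosenberg \cite{MR22} produced minimal planes in asymptotically flat manifolds, and the latter authors asked in which ambient spaces catenoids can be constructed. In the exact Schwarzschild metric, Barbosa and Moya \cite{BM21} found free boundary surfaces of revolution, while Choe, Lee and Yeon \cite{CLY23} found surfaces of every genus in the doubled manifold.

Our aim is to remove all the perturbative hypotheses from Theorem \ref{thm:CM}. Write $x=(y,z)\in\R^2\times\R$ and $r=|x|$. We say that a surface $\Sigma$ has \emph{catenoidal ends of neck $c$} if, after a rotation and outside a bounded set, it consists of two graphs of bounded slope over the exterior of a disc, with defining functions
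\begin{equation}\label{eq:ends}
Z_\pm(y)=\pm c\log\frac{2|y|}{c}+b_\pm+o(1).
\end{equation}
Its \emph{defect} is $\df(\Sigma)=b_+-b_-$. We call $\Sigma$ \emph{asymptotic to a Euclidean catenoid of neck $c$} if $\df(\Sigma)=0$. This is the case whenever $\Sigma$ agrees, outside a bounded set, with the normal graph of a $\mathscr C^2_b$ function tending to zero over a catenoid of neck $c$ with any center and any axis.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be an asymptotically Schwarzschildean 3-manifold of mass $m\neq0$. There is $\bar c$ such that no properly immersed minimal surface in $M$ is asymptotic to a Euclidean catenoid of neck $c\geq\bar c$.
\end{theorem}

The surface may have any topology and may cross the compact part of $M$, and no curvature condition is imposed. The theorem follows from a lower bound for the defect which is uniform in the metric. Let $\Cat$ be the centered vertical catenoid of neck $1$, with unit normal $\n$, and set
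\[
\kappa(p)=\frac1\pi\int_{p+\Cat}\frac{(x\cdot\n)^2}{|x|^3},\qquad \kappa_0=\inf_{p\in\R^3}\kappa(p).
\]
We check in Subsection \ref{subs:cat} that $\kappa_0>0$.

\begin{theorem}\label{thm:defect}
Given $r_0,\Lambda>0$, $\tau\in(0,1]$ and $\kappa<\kappa_0$, there is $\bar c$ with the following property. Let $g=(1+\frac m{2r})^4\delta+e$ be a metric on $\R^3\setminus B_{r_0}$ with
\[
0<|m|\leq\Lambda,\qquad |e|+r|\partial e|+r^2|\partial^2e|\leq\Lambda|m|r^{-1-\tau}.
\]
Let $\Sigma$ be a $g$-minimal surface without boundary, with catenoidal ends of neck $c\geq\bar c$. Assume that
\begin{itemize}
\item either $\Sigma$ is properly immersed in the closed region $\{r\geq r_0\}$,
\item or $|m|\geq1/\Lambda$ and $\Sigma$ is properly immersed in the open region $\{r>r_0\}$.
\end{itemize}
Then $\df(\Sigma)/m\geq\kappa$.
\end{theorem}

The second alternative gives Theorem \ref{thm:main}. The first contains Theorem \ref{thm:CM}, with no assumption on how the surfaces depend on $m$. The next remarks describe how far the hypotheses can be relaxed; the propositions they refer to are proved in Section \ref{sec:sharp}.

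\begin{remark}
Some restriction on the metric at infinity is needed, as the localized data of Carlotto and Schoen \cite{CS16} contain Euclidean catenoids. It is observed in \cite{CM17} that the argument given there does not seem to reach errors $e=o_2(r^{-1})$. We obtain the obstruction in this class too, for fixed mass and for graphs over centered catenoids (Proposition \ref{pro:border}).
\end{remark}

\begin{remark}
``Asymptotic to'' cannot be weakened to ``at bounded distance from''. Every manifold as in Theorem \ref{thm:main} contains embedded minimal annuli with catenoidal ends, for every direction of the axis and every large neck. Their defect tends to $\kappa(0)m$ (Proposition \ref{pro:exist}). This answers the question of Mazet and Rosenberg for this class of spaces.
\end{remark}

\begin{remark}
One might hope that non-negative scalar curvature would exclude all necks. This is false. There are counterexamples on $\R^3$ with positive scalar curvature and with $c/m$ as large as we wish (Proposition \ref{pro:counter}). In particular $\bar c$ cannot depend on the mass alone.
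\end{remark}

We do not decide whether $\kappa_0$ is the best constant, whether Theorem \ref{thm:main} holds in full when $e=o_2(r^{-1})$, or what happens for small necks in the exact Schwarzschild metric.

The idea of testing the mean curvature against the Jacobi field of dilations comes from \cite{CM17}. Most of our work goes into reaching a position where that test applies. In flat space, Schoen \cite{Sch83} identifies a surface with two ends by moving planes, a method which is not available here. We study instead the \emph{holes} of $\Sigma$, that is, the points missed by its vertical projection. Up to small errors, horizontal dilations show that the holes have area at least $\pi c^2/2$, while vertical translations show that their perimeter is at most $2\pi c$. The isoperimetric inequality then produces a large hole. We show that it is the waist of a catenoid carrying all the flux. It remains to control the surface near the core of $M$, and to treat a neck that drifts to infinity.

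\section{Setting and recollections}

\subsection{Asymptotically Schwarzschildean data}
For a tensor $e$ put $[e]=|e|+r|\partial e|+r^2|\partial^2e|$. We call $(M^3,g)$ \emph{asymptotically Schwarzschildean} of mass $m$ if the complement of a compact set has coordinates, ranging over the exterior of a ball, in which
\[
g=f^4\delta+e,\qquad f=1+\frac m{2r},\qquad [e]=O(r^{-1-\tau})\ \text{ for some }\tau\in(0,1].
\]
The class used in \cite{CM17} is the case $\tau=1$.

Geometric quantities are Euclidean unless marked by $g$. We write $\nu$, $A$, $H=\dv\nu$ and $\nabla$ for the unit normal, second fundamental form, mean curvature and tangential gradient of a surface. Suppose that $[g-\delta]\leq C|m|/r$ and that this bound is small. The second fundamental form in the metric $g$ is proportional to $A$ minus the normal part of the Christoffel symbols. Hence $g$-minimality is equivalent to an equation
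\begin{equation}\label{eq:H}
H=\cB(x,\nu)+\mathcal E(x,\nu)\cdot A,\qquad
\cB=2m\frac{x\cdot\nu}{r^3}+O\Big(\frac{m^2}{r^3}+\frac{[e]}r\Big),\qquad \mathcal E=O(|e|).
\end{equation}
Here $\cB$ is odd in $\nu$, and $|\cB|+|\partial_\nu\cB|+r|\partial_x\cB|\leq C|m|r^{-2}$.

On a $g$-minimal surface $\Sigma$, the Laplacian $\Delta^g$ of an ambient function is the tangential trace of its $g$-Hessian. In particular
\begin{equation}\label{eq:lapz}
|\Delta^gz|\leq C|m||x\cdot\nu|r^{-3}+C[e]r^{-1}.
\end{equation}
For compactly supported Lipschitz fields $X$ vanishing on $\partial\Sigma$, the first variation formula gives
\begin{equation}\label{eq:first}
\Big|\int_\Sigma\dv_\Sigma X\Big|\leq C|m|\int_\Sigma\big(r^{-1}|DX|+r^{-2}|X|\big).
\end{equation}
The $g$-area of a graph $z=Z(y)$ is $\int\cF(y,Z,\nabla Z)\,dy$, where
\[
\cF(x,q)=\sqrt{\det g(x)}\;|(-q,1)|_{g^{-1}(x)},
\]
and minimal graphs solve $\dv\cF_q=\cF_z$.

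\subsection{Catenoidal ends and catenoidal graphs}\label{subs:cat}
If the graphs in \eqref{eq:ends} are minimal, then $Z_\pm$ solve uniformly elliptic equations $a^{ij}\partial_{ij}Z=O(|y|^{-2})$ and have bounded oscillation on dyadic annuli. Interior estimates \cite[Theorems 12.4 and 6.2]{GT01} and interpolation give
\begin{equation}\label{eq:ends2}
\nabla Z_\pm=\pm c\,y/|y|^2+o(|y|^{-1}),\qquad \nabla^2Z_\pm=O(|y|^{-2}).
\end{equation}

For $(u,v)\in S^1\times\R$ put $s=\cosh v$. We parametrize $\Cat$ by $F=(s\cos u,s\sin u,v)$ and set
\[
\n=s^{-1}(\cos u,\sin u,-\sinh v),\quad \psi_0=F\cdot\n=1-v\tanh v,\quad \cL=\partial_u^2+\partial_v^2+2s^{-2}.
\]
Let $\theta(R)=|(p+\Cat)\cap B_R|/\pi R^2$. Integrating the monotonicity identity in $R$ gives $\kappa(p)=\int_0^\infty(2-\theta(R))\,dR$. Since $\Cat$ has a uniform tubular neighbourhood, $\theta(R)\leq3/2$ for small $R$, uniformly in $p$. Thus $\kappa_0>0$.

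Write $|\Omega|_j=\sum_{|\alpha|\leq j}|\partial^\alpha_{u,v}\Omega|$, so that $\mathscr C^2_b$ is normed by $\sup|\Omega|_2$. On the normal graph $p+F+\Omega\n$, define $h$ by $H\,d\mathrm{vol}=h\,du\,dv$. If $|\Omega|_1/s$ is small, then
\begin{equation}\label{eq:Q}
\cL\Omega=-h+\cQ,\qquad |\cQ|\leq Cs^{-1}|\Omega|_1|\Omega|_2 .
\end{equation}
Indeed, after dividing lengths by $s$ the catenoid has locally bounded geometry. There $h/s$ is a smooth function of the 2-jet of $\Omega/s$, affine in the second derivatives, and \eqref{eq:Q} is its Taylor expansion (compare \cite[Lemma 3.1]{CM17}). If $|\Omega|_1$ is bounded and $\Omega\to\Omega_\pm\in\R$ as $v\to\pm\infty$, the graph has catenoidal ends of neck $1$ and defect $-\Omega_+-\Omega_-$.

Let $W^{j,q}_\gamma$ be normed by $\|s^{-\gamma}|\Omega|_j\|_{L^q(du\,dv)}$. For $1<q<\infty$ and $\gamma\notin\mathbb Z$, the operator $\cL:W^{2,q}_\gamma\to W^{0,q}_\gamma$ is Fredholm \cite{LM85}. For $0<\gamma<1$, separation of variables shows that its kernel is spanned by $\psi_0$ and the components of $\n$. By duality, for $-1<\gamma<0$ its range is the annihilator of these four functions.

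We denote the norm of $W^{j,4/3}_\gamma$ by $\|\cdot\|_{j,\gamma}$. The Sobolev and H\"older inequalities give
\begin{equation}\label{eq:sob}
|\Omega|\leq Cs^{1/2}\|\Omega\|_{2,1/2},\qquad
\int s^{1/2-\gamma}|\cQ|\,du\,dv\leq C\|\Omega\|_{2,1/2}\|\Omega\|_{2,\gamma}.
\end{equation}
A superscript $\mathrm{ev}$ denotes the even part in $v$.

\begin{lemma}\label{lem:lin}
Let $\Omega\in\mathscr C^2_b$ and $0<\gamma<1$.
\begin{enumerate}
\item $\|\Omega\|_{2,\gamma}\leq C\|\cL\Omega\|_{0,\gamma}+C\sup_{|v|\leq1}|\Omega|$.
\item If $\int_{|v|\leq1}\Omega\,\n\,du\,dv=0$, then $\|\Omega\|_{2,\gamma}\leq C\|\cL\Omega\|_{0,\gamma}+C\|(\cL\Omega)^{\rm ev}\|_{L^1}$.
\item If $\Omega\to\Omega_\pm$ and $(1+|v|)(\cL\Omega)^{\rm ev}\in L^1$, then $\int\psi_0(\cL\Omega)^{\rm ev}=2\pi(\Omega_++\Omega_-)$. If $\cL\Omega\in L^1$, then $\int\n\,\cL\Omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Fredholm property. For (2), write $\Omega=\Omega_1+t\psi_0$, with $\Omega_1$ orthogonal to the whole kernel on $\{|v|\leq1\}$. Then $\|\Omega_1\|_{2,\gamma}\leq C\|\cL\Omega\|_{0,\gamma}$. The angular mean $\bar\Omega$ of $\Omega^{\rm ev}$ is bounded, so $\bar\Omega'(v_j)\to0$ along a sequence $v_j\to\infty$. Hence
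\[
\int(\cL\Omega)^{\rm ev}=2\int s^{-2}\Omega=2\int s^{-2}\Omega_1+4\pi t,
\]
which bounds $t$.

In (3) the function $\bar\Omega$ converges, so we can arrange that $v_j\bar\Omega'(v_j)\to0$. Green's formula on $\{|v|\leq v_j\}$ gives the first identity. The second follows in the same way, using the odd part of $\Omega$ for the vertical component.
\end{proof}

\subsection{Notations}
We write $B_R(x)$ for balls in $\R^3$ and $D_R(y)$ for discs in $\R^2$, omitting the center when it is the origin. The vertical projection is $\Pi(y,z)=y$, and the \emph{tilt} of a surface is $\omega=|\nabla z|$. Thus $|x\cdot\nu|\leq|z|+r\omega$. Points of an immersed surface are counted with multiplicity.

When working with a sequence we usually omit its index $k$, and we pass to subsequences without comment. Constants $C$ do not depend on $k$, the symbol $o(1)$ refers to $k\to\infty$, and statements are meant for large $k$.

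\section{A non-perturbative non-existence result}\label{sec:main}

Suppose that Theorem \ref{thm:defect} fails for a sequence $(g_k,\Sigma_k)$ with necks $c_k\to\infty$. If the masses tend to zero, we are in the first alternative and $[g_k-\delta]\to0$ uniformly. Otherwise we enlarge $r_0$ and cut all the surfaces along the sphere $\partial B_{r_0}$, chosen transverse to them.

Now rotate so that the axis is vertical, and divide lengths by $c_k$. This leaves $\df/m$ unchanged. From here on the neck is $1$, $m$ denotes the rescaled mass, and $\ep=r_0/c_k\to0$. The surface $\Sigma$ is properly immersed in $\{r\geq\ep\}$, and
\begin{equation}\label{eq:norm}
|m|\leq\ep,\qquad [e]\leq C|m|\ep^\tau r^{-1-\tau},\qquad [g-\delta]\leq C|m|/r\leq\eta_0,
\end{equation}
where $\eta_0$ is an absolute constant, as small as we please. Moreover,
\begin{equation}\label{eq:alt}
\text{either}\quad\partial\Sigma=\emptyset,\qquad\text{or}\quad\partial\Sigma\subset\partial B_\ep\ \text{ and }\ |m|\geq\ep/C .
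\end{equation}
Since $\Delta^gr^2>0$, no component of $\Sigma$ is compact. We put $\sigma=\ep^{1/4}$. We shall reach a contradiction by proving that $\liminf\df/m\geq\kappa_0$.

\subsection{Preliminaries on area and compactness}
Let $\theta(x_0,R)=|\Sigma\cap B_R(x_0)|/\pi R^2$, so that $\theta(x_0,\infty)=2$. We refer to \cite{Sim83} for the standard theory of varifolds.

\begin{lemma}\label{lem:mono}
For all $x_0$ and $\ep\leq R\leq R'\leq\infty$ we have $\theta(x_0,R)\leq\theta(x_0,R')+C\sqrt{\ep/R}$.
\end{lemma}

\begin{proof}
We have $\Delta^gr^2=4+O(|m|/r)$. Put $a(R)=\frac14\int_{\Sigma\cap B_R}\Delta^gr^2\,d\mathrm{vol}_g$. In the divergence theorem $\partial\Sigma$ contributes a non-positive term, so the coarea formula gives $a\leq\frac R2(1+C\ep/R)a'$. Integrating from infinity, we get $\theta(0,R)\leq C$. The local monotonicity formula in $B_{|x_0|/2}(x_0)$ extends this bound to all centers and all $R\geq\ep$.

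Now apply \eqref{eq:first} to
\[
X=(x-x_0)\big(\max(|x-x_0|,R)^{-2}-R'^{-2}\big)_+,
\]
cut off in $B_{2\ep}$. Its divergence is at least $2R^{-2}1_{B_R(x_0)}-2R'^{-2}1_{B_{R'}(x_0)}$. By the area bound, the cut-off and the right-hand side of \eqref{eq:first} cost at most $C(\ep/R)\log(2R/\ep)$.
\end{proof}

\begin{lemma}\label{lem:cpt}
\begin{enumerate}
\item Let $x_k\in\Sigma_k$, $|x_k|/\ep_k\to\infty$ and $R_k\leq|x_k|/2$. If $\limsup\theta(x_k,R_k)<2$, then $R_k|A|(x_k)$ is bounded.
\item For any $x_k\in\R^3$ and $\ell_k\geq1$, a subsequence of $(\Sigma_k-x_k)/\ell_k$ converges, as varifolds and locally in the Hausdorff sense, to a stationary varifold $V$ in $\R^3$. Its area ratios are at most $2$, and its density is at least $1$ on its support.
\item Near points of density less than $2$, $V$ is a smooth embedded surface of multiplicity one. There the convergence is single-sheeted and $C^{2,\alpha}$, except possibly at $x_*=\lim(-x_k/\ell_k)$.
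\end{enumerate}
\end{lemma}

\begin{proof}
We recall that a properly immersed minimal surface in $\R^3$ with density less than $2$ at infinity is a plane. Indeed, a tangent cone at infinity is a cycle mod $2$ by \cite{Whi09}. Its link is therefore a geodesic net whose vertices have even degree less than $4$, that is, a great circle.

In (1), local monotonicity gives $\eta>0$ such that all balls inside $B_{\eta R_k}(x_k)$ have area ratio at most $2-\eta$. If the conclusion failed, point-picking and rescaling would give a non-flat surface of the kind just excluded.

In (2), the area bounds come from Lemma \ref{lem:mono} and the lower density bound from local monotonicity. The limit is stationary away from $x_*$ by \eqref{eq:first}, and across $x_*$ by the area bounds. Hausdorff convergence also holds at $x_*$, because $\Sigma$ has no compact component.

Away from $x_*$, part (3) follows from (1) and elliptic estimates. If the density at $x_*$ is less than $2$, the argument for (1) gives $|A|\leq C/|x-x_*|$ on $V$ near $x_*$. The tangent cones at $x_*$ are then planes of multiplicity one, and Allard's theorem applies.
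\end{proof}

\subsection{Integral bounds for the tilt}

\begin{lemma}\label{lem:tilt}
For every ball $B$ of radius $R\geq1$,
\begin{equation}\label{eq:tilt}
\int_{\Sigma\cap B}\omega\leq CR,\qquad\int_{\Sigma\cap B}\omega^2\leq C\sqrt R .
\end{equation}
Moreover,
\begin{equation}\label{eq:I}
I:=\int_{\Sigma\setminus B_1}\Big(\frac{|z|}{r^3}+\frac\omega{r^2}\Big)\leq C,\qquad
\int_{\Sigma\setminus B_1}\frac{\omega|x\cdot\nu|}{r^2}\leq C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ends2}, $I$ is finite for each $k$. Let $E=\sup_t\int_{\Sigma\cap\{t<z<t+1\}}\omega^2$. Multiply $\Delta^gz$ by $\min(1,(z-t)_+)$, cut off in $B_2$, and integrate by parts. The term at infinity is $2\pi$, so \eqref{eq:lapz} gives $E\leq C+C\ep I$.

By Cauchy--Schwarz, $\int_{\Sigma\cap B_R}\omega\leq C\sqrt E\,R^{3/2}$ for $R\geq1$. Hence $\int_{\Sigma\setminus B_1}\omega r^{-2}\leq C\sqrt E$. The horizontal field $X=y/(r(r+|z|))$ satisfies
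\[
|X|+r|DX|\leq C/r,\qquad\dv_\Sigma X=|z|r^{-3}+O(\omega r^{-2}).
\]
Insert it in \eqref{eq:first}, with cut-offs at $r\sim1$ and at $r\sim R\to\infty$, each of which costs $O(1)$. We find $I\leq C+C\sqrt E$. Thus $E$ and $I$ are bounded.

Call $B_\rho(x_0)$ admissible if $|x_0|\geq1/2$ and $\vartheta/2\leq\rho\leq\vartheta|x_0|$. For a small fixed $\vartheta$, the Sobolev inequality $\|\phi\|_{L^2(\Sigma)}\leq C\|\nabla\phi\|_{L^1(\Sigma)}$ of \cite{HS74} holds for functions supported in $B_{4\rho}(x_0)$. Let $\chi\geq0$ be such a function. For an integer $N$ set
\[
W_j=\Sigma\cap\{jN\leq z<(j+1)N\},\qquad a_j=\|\chi\|_{L^2(W_j)},\qquad b_j=\int_{W_j}|\nabla\chi| .
\]
Apply the inequality to $\chi\eta_j(z)$, where $\eta_j=1$ on $W_j$ and $\eta_j$ decreases linearly to zero across $W_{j\pm1}$. Since $\int_{W_j}\omega^2\leq NE$, we get
\[
a_j\leq CN^{-1/2}(a_{j-1}+a_j+a_{j+1})+C(b_{j-1}+b_j+b_{j+1}).
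\]
Fix $N$ large. Summing and absorbing, we obtain
\begin{equation}\label{eq:ab}
\sum a_j^q\leq C\sum b_j^q\qquad\text{for }q=1\text{ and }q=1/2 .
\end{equation}

The case $q=1$ gives $\int\chi\omega\leq C\sum a_j\leq C\int|\nabla\chi|$. Taking for $\chi$ a standard cut-off, we get $\int_{\Sigma\cap B_\rho(x_0)}\omega\leq C\rho$ and $\sum|W_j\cap B_{2\rho}(x_0)|^{1/2}\leq C\rho$. The case $q=1/2$ then gives $\sum|W_j\cap B_\rho(x_0)|^{1/4}\leq C\sqrt\rho$. Since
\[
\int_{W_j\cap B_\rho(x_0)}\omega^2\leq\min\big(NE,|W_j\cap B_\rho(x_0)|\big)\leq C|W_j\cap B_\rho(x_0)|^{1/4},
\]
this proves \eqref{eq:tilt} for admissible balls. Any other ball of radius $R\geq1$ lies in $B_{CR}$, and we sum over a Whitney cover of $B_{CR}\setminus B_1$ by admissible balls.

A partition of unity subordinate to such a cover also gives $\int\chi\omega\leq C\int(|\nabla\chi|+\chi/r)$ for $\chi\geq0$ supported in $\{r\geq1/2\}$. Take $\chi=|z|r^{-2}$, cut off in $B_1$. Then $\int_{\Sigma\setminus B_1}\omega|z|r^{-2}\leq C+CI$. Finally, $\int_{\Sigma\setminus B_1}\omega^2/r\leq C$ by \eqref{eq:tilt}.
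\end{proof}

In particular, \eqref{eq:norm} and \eqref{eq:I} imply
\begin{equation}\label{eq:dzg}
\int_{\Sigma\setminus B_\sigma}|\partial_zg|\leq C\ep\log(1/\ep)=o(1).
\end{equation}

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item The part of $\Sigma$ over any disc of radius $R\geq1$ is contained in two balls of radius $CR$.
\item Let $x_k,x_k'\in\Sigma_k$ satisfy $|y_k-y_k'|\leq1$ and $|z_k-z_k'|\to\infty$. Then $\Sigma_k-x_k$ converges to $\{z=0\}$ with multiplicity one. If moreover $|y_k|\geq1/20$, then exactly two points of $\Sigma_k$ lie over $y_k$, and $\omega\to0$ at both.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, a limit at a scale $\ell_k\to\infty$ has horizontal tangent planes. Being stationary, it is a union of horizontal planes, of total multiplicity at most $2$.

Suppose that $x_k,x_k'\in\Sigma_k$, that $\ell_k=|z_k-z_k'|\to\infty$ and that $|y_k-y_k'|\leq\ell_k$. The limit at scale $\ell_k$ then consists of two planes of multiplicity one, so $\theta(x_k,\ell_k/2)\to1$. By Lemma \ref{lem:mono}, every limit of $(\Sigma_k-x_k)/\ell_k'$ with $1\leq\ell_k'=o(\ell_k)$ is a single plane of multiplicity one. It is horizontal by \eqref{eq:tilt}.

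It follows that there cannot be three points over a disc of radius $R_k\geq1$ whose mutual differences in height, divided by $R_k$, all diverge. Indeed, let $\ell_k$ be the largest difference. The middle point would be at distance $\ell_k'=o(\ell_k)$ from one of the others, and at scale $\ell_k'$ we would not see a single horizontal plane. This proves (1). Together with Lemma \ref{lem:cpt}(3), it also proves the last assertion of (2).
\end{proof}

\subsection{The holes of the vertical projection}
For each $k$, let $\Sigma'$ be a compactly supported perturbation of $\Sigma$ in general position. By this we mean that $\Pi|_{\Sigma'}$ has only folds and cusps, that the self-intersections are generic, and that the projected fold curves, the projected double curves and $\partial D_\sigma$ cross at finitely many points. We take the perturbation so small in $C^2$ that its contribution to each estimate below is $o(1)$.

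Let $\cH=\R^2\setminus\Pi(\Sigma')$ if $\Pi(\Sigma')$ misses $\bar D_\sigma$, and let $\cH=\R^2\setminus(\Pi(\Sigma')\cup\bar D_\sigma)$ otherwise. The complement of $\cH$ is connected and contains the exterior of a disc. So the components of $\cH$ are bounded and simply connected.

\begin{lemma}\label{lem:area}
$4|\cH|\geq2\pi+\int_\Sigma(1-|\nu_3|)^2-o(1)$.
\end{lemma}

\begin{proof}
Let $X=y/\cF(x,0)$, and write $\dv^g_\Sigma X\,d\mathrm{vol}_g=G(x,\nu)\,d\mathrm{vol}$. As $\cF(x,0)$ is the area element of horizontal planes, $G=2$ whenever $\nu$ is vertical. For $e=0$ one computes that $G$ equals
\[
G_0=1+\nu_3^2+4(y\cdot\nu)\,\partial_\nu\log f .
\]
In general, $G-G_0$ vanishes for vertical $\nu$ and is $C[e]$-Lipschitz in $\nu$. Therefore
\[
|G-1-\nu_3^2|\leq C\ep\,\omega|x\cdot\nu|r^{-2}+C[e]\,\omega .
\]
The integral of the right-hand side over $\Sigma$ is $o(1)$, by Lemmas \ref{lem:mono} and \ref{lem:tilt}.

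Put $n=y/|y|$. By \eqref{eq:ends2}, the flux of $X$ through either end over $\partial D_R$ is
\[
\int_{\partial D_R}\frac R{\cF(x,0)}\big(\cF-(\nabla Z_\pm\cdot n)(\cF_q\cdot n)\big)=2\pi R^2-\pi,
\]
up to an error that vanishes as $R\to\infty$. Cutting off $X$ in $B_{2\ep}$ costs $O(\ep^2)$. So for $R$ large, depending on $k$,
\[
\int_{\Sigma\cap\{|y|<R\}}\big((1-|\nu_3|)^2+2|\nu_3|\big)=4\pi R^2-2\pi+o(1),
\]
and the same holds for $\Sigma'$.

Over $\R^2\setminus D_\sigma$, the proper map $\Pi|_{\Sigma'}$ has degree zero mod $2$. Thus almost every point outside $\cH\cup D_\sigma$ has at least two preimages. By the area formula, $\int_{\Sigma'\cap\{|y|<R\}}|\nu_3|\geq2(\pi R^2-|\cH|-\pi\sigma^2)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:per}
The length of $\partial\cH$ is at most $2\pi+o(1)$.
\end{lemma}

\begin{proof}
For a unit vector $n\in\R^2$ let $J(x,n)=\sqrt{\det g}\,|(n,0)|_{g^{-1}}$. By Cauchy--Schwarz, $\cF_q(x,q)\cdot n\leq J(x,n)$, with equality in the limit $|q|\to\infty$, $q/|q|\to n$. For $|y|\geq\sigma$ we have $|\partial_z\log J|\leq C\ep/(\sigma^2+z^2)$. So if
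\[
\varphi(z)=\exp\big(C\ep\sigma^{-1}\arctan(z/\sigma)\big)=1+o(1),
\]
then $\varphi J$ is non-decreasing in $z$ there.

Let $Z(y)$ be the height of the top point of $\Sigma'$ over $y$. On $\{|y|>\sigma\}$ define the bounded vector field $T=\varphi(Z)\cF_q(y,Z,\nabla Z)$, with $T=0$ on $\cH$. It is $C^1$ away from finitely many arcs. There, up to the error due to the perturbation,
\[
\dv T=\varphi\cF_z+\varphi'\,\cF_q\cdot\nabla Z\geq-C|\partial_zg|\sqrt{1+|\nabla Z|^2}-C\varphi'|e|^2 .
\]
By \eqref{eq:dzg} and \eqref{eq:norm}, the right-hand side has integral $o(1)$.

Each arc contributes to the distributional divergence the jump of the normal component of $T$. There are three kinds of arcs.
\begin{itemize}
\item Two sheets cross. Then $Z$ is the maximum of two functions, and the jump is non-negative because $\cF$ is convex in $q$.
\item A fold at height $z_1$ hides a sheet at height $z_2<z_1$. Let $n$ be the normal to the arc that points to the side covered by the fold. On that side $Z-z_1$ grows like the square root of the distance, so the trace of $T\cdot n$ is $(\varphi J)(z_1)$. On the other side it is at most $(\varphi J)(z_2)$. The jump is again non-negative.
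\item A fold bounds $\cH$. The jump is $\varphi J=1+o(1)$.
\end{itemize}
The flux of $T$ is $2\pi+o(1)$ at infinity and $O(\sigma)$ across $\partial D_\sigma$. The divergence theorem gives the result.
\end{proof}

\subsection{Convergence to a catenoid}
Put $D^*=D_{1/20}$. Let $w(y)$ be the difference between the largest and the smallest height of $\Sigma$ over $y$, with $w=0$ off $\Pi(\Sigma)$.

\begin{proposition}\label{pro:neck}
There are points $p=p_k$ such that $\Sigma-p$ converges to $\Cat$ with multiplicity one, and $w(y)\geq\log|y-\Pi(p)|-C$ for all $y\notin D^*$.
\end{proposition}

\begin{proof}
\emph{Step 1: a large hole.} Let $\pi c_1^2\geq\pi c_2^2\geq\dots$ be the areas of the components of $\cH$. Lemma \ref{lem:per} and the isoperimetric inequality give $\sum c_i\leq1+o(1)$. Lemma \ref{lem:area} gives $\sum c_i^2\geq1/2-o(1)$. Hence $c_1\to a\in[1/2,1]$.

The largest component $\cH_1$ has bounded diameter. It is simply connected, so its inradius is at least its area divided by its perimeter \cite{Oss79}. Thus it contains a disc of radius $1/10$ which misses $\Pi(\Sigma)$.

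Choose $x_0=(y_0,z_0)\in\Sigma$ with $y_0$ at distance $o(1)$ from $\partial\cH_1$, and let $\Gamma$ be a limit of $\Sigma-x_0$. It is non-empty and misses an open vertical cylinder. By \eqref{eq:tilt}, it contains no plane, for that plane would be horizontal. If $\Gamma$ had a point of density $2$, it would be a cone, hence horizontal by \eqref{eq:tilt}. So $\Gamma$ is a smooth, properly embedded minimal surface of multiplicity one. By Lemma \ref{lem:two}(1), it is bounded over every disc.

\emph{Step 2: a Jensen formula for the width.} Fix a small $\eta>0$. By Lemma \ref{lem:two}(2) there is $K$ with the following property. If $x,x'\in\Sigma$, $|y-y'|\leq1$, $|z-z'|\geq K$ and $y\notin D^*$, then exactly two sheets $Z_\pm$ lie over $y$, both of slope at most $\eta$.

Let $\zeta$ be smooth and convex, with $\zeta=0$ on $(-\infty,K]$ and $\zeta'=1$ on $[K+1,\infty)$. As $w$ is upper semicontinuous, $U=\zeta(w)$ is $C^2$ outside $D^*$, with $|\nabla U|\leq2\eta$. Extend it to a $C$-Lipschitz function on $\R^2$. It vanishes at some point of $\cH_1$, so $|U(y_0)|\leq C$.

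Let $\chi$ vanish on $D^*$ and equal $1$ outside $D_{1/10}$. Set
\[
T_\pm=\cF_q(y,Z_\pm,\nabla Z_\pm),\qquad Y=\chi\,\zeta'(w)(T_+-T_-),\qquad\mu=\dv Y .
\]
Then
\[
\mu=\chi\zeta''\,\nabla w\cdot(T_+-T_-)+\chi\zeta'\dv(T_+-T_-)+\zeta'\,\nabla\chi\cdot(T_+-T_-).
\]
The first term is at least $-C\ep^2\chi|y|^{-4}$, because $\cF$ is uniformly convex for $|q|\leq\eta$ and $w\leq K+1$ where $\zeta''\neq0$. The second is $o(1)$ in $L^1$, by \eqref{eq:dzg}. The third is supported in $D_{1/10}$ and has $L^1$ norm at most $C\eta+o(1)$. We choose $\eta$ so that the negative part of $\mu$ has mass at most $1$. By \eqref{eq:ends2}, $\mu(\R^2)=4\pi$.

By \eqref{eq:tilt} and Lemma \ref{lem:two}(1), every disc $D$ of radius $R\geq1$ satisfies
\[
\int_D|\nabla U|\leq CR,\qquad\int_D|Y-\nabla U|\leq C\sqrt R+C\ep R .
\]
The second bound and the divergence theorem give, for any $y$ and any $L\geq2$,
\[
\int_1^L\mu(D_t(y))\frac{dt}t=\frac1L\int_{\partial D_L(y)}U-2\pi U(y)+O(1+\ep\log L).
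\]
Let $L=|y-y_0|\geq2$. By the first bound and the trace and Poincar\'e inequalities, the means of $U$ over $\partial D_L(y)$ and $\partial D_L(y_0)$ differ by $O(1)$. Therefore
\begin{equation}\label{eq:jensen}
2\pi U(y)=\int_1^L\big(\mu(D_t(y_0))-\mu(D_t(y))\big)\frac{dt}t+O(1+\ep\log L).
\end{equation}

\emph{Step 3: $\Gamma$ is a catenoid.} After translating $y_0$ to the origin, $U\to U_\infty$ locally uniformly and $\mu\to\mu_\infty$ weakly. The finite measure $\mu_\infty$ is non-negative outside a compact set. Let $\mathsf M$ be its total mass. Formula \eqref{eq:jensen} passes to the limit, with error $O(1)$.

Suppose that $\mathsf M\leq0$. Then $\mu_\infty(D_t)\leq0$ for large $t$, and $\mu_\infty(D_t(y))\geq0$ for $t\leq|y|/2$ and $|y|$ large. So $U_\infty$ is bounded above. Consider two points of $\Gamma$ over the same distant point $y$, at distance $t>K$. By the choice of $K$, the slope at both is at most $\eta$, and hence $U_\infty(y)\geq\zeta(t)$. Thus the vertical width of $\Gamma$ is bounded, and $\Gamma$ is disjoint from a vertical translate of itself. But disjoint properly immersed minimal surfaces in $\R^3$ are planes \cite{HM90}, a contradiction.

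So $\mathsf M>0$, and \eqref{eq:jensen} gives $2\pi U_\infty(y)/\log|y|\to\mathsf M$ as $|y|\to\infty$. On compact subsets of the exterior of some disc, $\Sigma-x_0$ therefore consists of two graphs of slope at most $\eta$, at bounded distance from each other. They do not escape vertically, since $\Gamma$ is unbounded but bounded over every disc. Hence $\Gamma$ consists, outside a compact set, of two disjoint graphs.

Exterior minimal graphs are asymptotic to planes or half-catenoids \cite{Ber51}, and a complete minimal surface with two such ends is a catenoid or a pair of planes \cite{Sch83}. So $\Gamma$ is a catenoid, and its axis is vertical by \eqref{eq:tilt}. Its neck $a'$ is at least $a$, since in the limit $\cH_1$ lies within its waist.

\emph{Step 4: the neck carries all the flux.} We have $\int_\Gamma(1-|\nu_3|)^2=2\pi a'^2$. Lemma \ref{lem:area} now gives
\[
4\pi\big(a^2+(1-a)^2\big)\geq2\pi+2\pi a'^2\geq2\pi+2\pi a^2 .
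\]
Thus $(3a-1)(a-1)\geq0$. As $a\geq1/2$, we get $a=1$, and then $a'=1$. Consequently $U_\infty=2\log|y|+O(1)$ at infinity, and $\mathsf M=4\pi$.

Fix $R_1$ with $\mu(D_{R_1}(y_0))\geq4\pi-1$. Then $\mu(D_t(y_0))\geq4\pi-2$ for all $t\geq R_1$, and every set disjoint from $D_{R_1}(y_0)$ has $\mu$-measure at most $2$. Since $4\pi-4>2\pi$, formula \eqref{eq:jensen} gives $U(y)\geq\log|y-y_0|-C$. As $w\geq U$ outside $D^*$, it remains to let $p-x_0$ be the center of $\Gamma$.
\end{proof}

\begin{remark}
A recent preprint of Bi \cite{Bi26} classifies all connected, properly embedded minimal surfaces of density two at infinity in $\R^3$, and could be used to shorten Step 3. We do not rely on it. The comparison between $\sum c_i$ and $\sum c_i^2$ is in the spirit of the balancing identities for configurations of necks in \cite{Tra02}.
\end{remark}

\subsection{Reduction to a catenoidal graph}
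The surface may still be complicated near the origin. We replace that part by a disc, at a controlled cost in mean curvature.

\begin{lemma}\label{lem:graph}
There is an embedded $C^2$ surface $S$, equal to $\Sigma$ outside $B_{3\sigma}$, with the following properties.
\begin{enumerate}
\item After changing $p$ by $o(1)$, $S$ is the normal graph $p+F+\Omega\n$ of a function $\Omega\in\mathscr C^2_b$ with limits at both ends. Moreover, $\sup|\Omega|_1/s=o(1)$ and $\int_{|v|\leq1}\Omega\,\n\,du\,dv=0$.
\item On $S\cap B_{3\sigma}$ we have $|H|\leq C|m|\ep^{-5/8}$. On $S\setminus B_{3\sigma}$,
\begin{equation}\label{eq:HS}
H=2m\frac{x\cdot\nu}{r^3}+O\Big(|m|\ep^\tau r^{-1-\tau}\big(r^{-1}+s^{-1}\big)\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{pro:neck} and Lemma \ref{lem:two}, over $\{|y-\Pi(p)|\geq R\}\setminus D^*$ the surface consists of two graphs. Their slope tends to zero, and their distance to infinity, as $R,k\to\infty$. If $|\Pi(p)|\to\infty$, Lemma \ref{lem:two}(2) shows that each graph continues across $D^*$ as a surface converging to a horizontal plane with multiplicity one. These sheets and the neck make up all of $\Sigma$, which has no compact component. The convergence is $C^2$, except possibly near the origin when $\operatorname{dist}(0,\Sigma)\to0$. If this distance does not tend to zero, we take $S=\Sigma$.

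Otherwise $\Sigma$ converges with multiplicity one to a plane or a unit catenoid through the origin. Use orthonormal coordinates $(\xi,t)$ in which this limit is locally a graph $t=\gamma_\infty(\xi)$ with $\nabla\gamma_\infty(0)=0$. We work in the cylinder $\{|\xi|\leq\rho,\ |t|\leq\rho\}$, with $\rho$ small and fixed. Let $\gamma$ solve the Euclidean minimal surface equation on $D_\rho$, with the boundary values of $\Sigma$. Then $\gamma\to\gamma_\infty$ in $C^2$.

The function $d=t-\gamma(\xi)$ has minimal level sets, so $|\Delta^gd|\leq C|\nabla d|+C|m|r^{-2}$ on $\Sigma$. Put $\alpha=1/8$. Since $\eta_0$ is small, $\Delta^gr^\alpha\geq\frac12\alpha^2r^{\alpha-2}$. Let $\beta=C_1|m|\ep^{-\alpha}$ and $\phi=\pm d+\beta r^\alpha$. At a critical point of $\phi$ on $\Sigma$ we have $|\nabla d|\leq\beta r^{\alpha-1}$, and therefore
\[
\Delta^g\phi\geq r^{-2}\Big(\big(\tfrac12\alpha^2-Cr\big)\beta r^\alpha-C|m|\Big)>0,
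\]
provided $\rho$ is small and $C_1$ is large. So $\phi$ has no interior maximum.

Nor is the maximum attained on $\partial\Sigma$. Indeed, if $\partial\Sigma\neq\emptyset$ then $\Sigma$ meets $\partial B_{2\ep}$. There $\phi$ exceeds its values on $\partial B_\ep$ by at least $(2^\alpha-1)C_1|m|-C\ep$, which is positive for large $C_1$ by \eqref{eq:alt}. Hence the maximum is attained on $\{|\xi|=\rho\}$, where $d=0$. We conclude that
\[
|d|\leq\beta=o(\sigma).
\]

Lemmas \ref{lem:mono} and \ref{lem:cpt}(1) give $|A|\leq C/r$ where $r\geq\sigma/8$. By interpolation, $\nabla d\to0$ uniformly where $r\geq\sigma/4$. If $\Sigma$ misses $B_\sigma$, it is thus a graph over $D_\rho$ converging in $C^1$, and we again take $S=\Sigma$.

If $\Sigma$ meets $B_\sigma$, it covers the annulus $\{\sigma/2\leq|\xi|\leq\rho\}$, with a single sheet as near the outer circle. So it is the graph of a function $\gamma+\hat d$ there. Schauder estimates for the difference of the two equations give $\sigma|\nabla\hat d|+\sigma^2|\nabla^2\hat d|\leq C\beta$ for $\sigma\leq|\xi|\leq2\sigma$. Over $D_{2\sigma}$ we replace $\Sigma$ by the graph of $\gamma+\chi\hat d$, where $\chi$ is a standard cut-off vanishing on $D_\sigma$. This changes $\Sigma$ only inside $B_{3\sigma}$, and there the new surface $S$ has $|H|\leq C\beta\sigma^{-2}=C|m|\ep^{-5/8}$.

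In all cases, $S-p$ converges to $\Cat$ in $C^1$ on compact sets, and far from $p$ it consists of two disjoint graphs of uniformly small slope. Hence $S$ is a normal graph with $\sup|\Omega|_1/s=o(1)$. The behaviour of $\Omega$ at the ends follows from \eqref{eq:ends} and \eqref{eq:ends2}. The matrix $\int_{|v|\leq1}\n\otimes\n\,du\,dv$ is invertible, so by Brouwer's theorem a translation of size $o(1)$ achieves the orthogonality condition. Finally, interior estimates give $|A|\leq C(r^{-1}+s^{-1})$ outside $B_{3\sigma}$, and \eqref{eq:HS} follows from \eqref{eq:H}.
\end{proof}

\subsection{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Orient $S$ by the normal close to $\n$, and set
\[
P=2+|p|,\qquad\lambda=|m|\ep^{-1/4}.
\]
Note that $\lambda=o(\sigma)$ and $\lambda^2=o(m)$. On $S$ the function $s$ is comparable to $2+|x-p|$, so $s/P\leq C(1+r)$. By the area bounds, the integral of $s^{-q}$ over $S\cap B_R$ is at most $CR^{2-q}$, for $0\leq q<2$ and $R\geq1$. Summing over dyadic annuli, we obtain from Lemma \ref{lem:graph}(2) and \eqref{eq:I}
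\begin{gather}
\|H\|_{L^1(S)}+\|H\|_{L^{4/3}(S)}+\|(s/P)^{1/4}H\|_{L^{4/3}(S)}\leq C\lambda,\label{eq:H1}\\
\int_{S\cap B_1}r|H|+\int_{S\setminus B_1}|H|\leq C|m| .\label{eq:H2}
\end{gather}

\emph{The size of $\Omega$.} In the notation of \eqref{eq:Q}, the bound \eqref{eq:H1} says that
\[
\|h\|_{L^1}+\|h\|_{0,1/2}\leq C\lambda,\qquad\|h\|_{0,1/4}\leq C\lambda P^{1/4}.
\]
Also $\|\cQ\|_{0,\gamma}\leq o(1)\|\Omega\|_{2,\gamma}$, so Lemma \ref{lem:lin}(1) gives $\|\Omega\|_{2,1/2}=o(1)$. Part (2) of that lemma and \eqref{eq:sob} then give $\|\Omega\|_{2,1/2}\leq C\lambda+C\|\Omega\|^2_{2,1/2}$. Using part (1) once more, we conclude that
\[
\|\Omega\|_{2,1/2}\leq C\lambda,\qquad\|\Omega\|_{2,1/4}\leq C\lambda P^{1/4}.
\]
Since $1+|v|\leq C\log P+C(s/P)^{1/4}$, it follows from \eqref{eq:sob} that
\[
|\Omega|\leq C\lambda s^{1/2},\qquad\int|\cQ|\leq C\lambda^2,\qquad\int(1+|v|)|\cQ|\leq C\lambda^2\log P .
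\]

In particular, $|z|\leq C(P+r^{1/2})$ on $S$. With \eqref{eq:tilt} and \eqref{eq:HS}, this gives
\begin{equation}\label{eq:tail}
\int_{S\cap B_{2R}\setminus B_R}|H|\leq C|m|(P/R)^{\tau/2}\qquad\text{for }R\geq2P .
\end{equation}
We can now improve \eqref{eq:H2} to
\begin{equation}\label{eq:H3}
\int_{S\setminus B_1}\big(1+|\log(s/P)|\big)|H|\leq C|m| .
\end{equation}
Indeed, the weight is bounded where $r\leq P/2$. Where $P/2\leq r\leq2P$ we use $|H|\leq C|m|/(Ps)$, and where $r\geq2P$ we use \eqref{eq:tail}.

Lemma \ref{lem:lin}(3) now applies, and gives
\begin{equation}\label{eq:green}
2\pi\df=\int_S\psi_0H+o(m)\log P,\qquad\int_S\n H=o(m).
\end{equation}

\emph{First case: $p$ converges to a point $p_\infty$.} Let $\psi=\psi_0+p\cdot\n$. By \eqref{eq:green}, $2\pi\df=\int_S\psi H+o(m)$. At $x\in S$ we have $\psi=x\cdot\n-\Omega$, so $|\psi|\leq r+C\lambda$ in $B_1$. Hence $B_{3\sigma}$ contributes at most $C\sigma^3|m|\ep^{-5/8}=o(m)$ to the integral. For $\rho\leq1$, the region $B_\rho\setminus B_{3\sigma}$ contributes at most $C\rho|m|$. The tails are uniformly small by \eqref{eq:tail}. On the remaining compact set we pass to the limit in \eqref{eq:HS}, and find
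\[
\df/m\to\kappa(p_\infty)\geq\kappa_0 .
\]

\emph{Second case: $|p|\to\infty$.} Let $S^\pm=S\cap\{\pm v>0\}$, and close both halves with a disc of bounded size spanning the waist. Far from $p$ the two halves are far apart, so $B_1$ meets at most one of them. After reflecting in $\{z=0\}$ if necessary, which preserves $\df$, we may assume that $B_1$ lies below the closed-up $S^+$.

Seen from the origin, that surface subtends the solid angle $2\pi$, and the disc accounts for $o(1)$ of it. Since $\nu$ points downwards on $S^+$, \eqref{eq:HS} gives
\[
\int_{S^+}H=-4\pi m+o(m).
\]

If $S_0=S\cap B_1\subset S^-$ is not empty, let $\bar x$ be its point closest to the origin. On $S_0$, the functions $\psi_0$ and $\tanh v$ differ from their values at $\bar x$ by at most $Cr/P$. By \eqref{eq:H2}, we may replace them by these values when integrating against $H$, with error $o(m)$. Outside $B_1$ we may replace $\tanh v$ by $\pm1$ on $S^\pm$, with the same error, because \eqref{eq:H3} shows that the set $\{s\leq\sqrt P\}$ contributes $o(m)$. The vertical component of the second identity in \eqref{eq:green} thus reads
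\[
\int_{S^+}H-\int_{S^-\setminus B_1}H-(1+o(1))\int_{S_0}H=o(m).
\]
It follows that $\int_{S_0}H=O(m)$ and $\int_SH=-8\pi m+o(m)$.

Finally, $\psi_0=-\log P+O(1+|\log(s/P)|)$. The first identity in \eqref{eq:green} and \eqref{eq:H3} then give
\[
\df/m=(4+o(1))\log P\to+\infty .
\]

Both cases contradict the assumption that $\df/m<\kappa<\kappa_0$.
\end{proof}

\section{Borderline decay and examples of minimal catenoids}\label{sec:sharp}

We now prove the three propositions announced in the introduction.

\begin{proposition}\label{pro:border}
Let $g=(1+\frac m{2r})^4\delta+e$, with $m\neq0$ and $[e]=o(r^{-1})$ at infinity. There are $\eta,\bar c>0$ with the following property. If $c\geq\bar c$, $\|\Omega\|_{\mathscr C^2_b}\leq\eta c$ and $\Omega\to0$ at infinity, then the normal graph of $\Omega$ over a centered catenoid of neck $c$ is not minimal.
\end{proposition}

\begin{proof}
Suppose not, and rotate and rescale. We get minimal graphs over $\Cat$ with zero defect, such that $\|\Omega\|_{\mathscr C^2_b}\to0$, $m\to0$ and $[e]\leq o(1)|m|/r$ on $\{r\geq1/2\}$. After moving the center by $o(1)$, we may also assume the orthogonality condition of Lemma \ref{lem:lin}(2).

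We have $|A|\leq Cs^{-2}$. So \eqref{eq:H} gives $|h|\leq C|m|$, and $h/m\to2s^2\psi_0/|F|^3$ pointwise. Although $h$ need not be integrable, its even part is. Indeed, the points with parameters $(u,\pm v)$ are at distance $O(1+|v|)$. Their normals are opposite up to $O(1/s)$, and both area elements are $s^2+O(s)$. Since $\cB$ is odd in $\nu$, the bounds on its derivatives give
\[
|h^{\rm ev}|\leq C|m|(1+|v|)/s .
\]

Lemma \ref{lem:lin}(2) and \eqref{eq:sob} now give $\|\Omega\|_{2,1/4}\leq C|m|$ and $\int(1+|v|)|\cQ|\leq Cm^2$. By Lemma \ref{lem:lin}(3) and dominated convergence,
\[
0=\int\psi_0h^{\rm ev}+O(m^2)=2\pi\kappa(0)m+o(m),
\]
which is absurd.
\end{proof}

The Lyapunov--Schmidt scheme discussed in \cite{CM17} succeeds once the ends are allowed to move apart, or together when $m<0$.

\begin{proposition}\label{pro:exist}
Let $(M,g)$ be asymptotically Schwarzschildean of mass $m\neq0$. For every direction and every sufficiently large $c$, there is a properly embedded minimal annulus $\Sigma_c$ which is a normal graph, of height at most $C|m|$, over a catenoid of neck $c$ with axis in that direction. It has catenoidal ends of neck $c$, and $\df(\Sigma_c)\to\kappa(0)m$ as $c\to\infty$.
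\end{proposition}

\begin{proof}
Rotate and rescale as in \eqref{eq:norm}. Let $\mathscr X=W^{2,4}_{-\tau/2}\oplus\R$ and $\mathscr Y=W^{0,4}_{-\tau/2}$. The function $\cL1=2s^{-2}$ is orthogonal to $\n$, and $\int\psi_0\cL1=4\pi$. Hence the range of $\cL:\mathscr X\to\mathscr Y$ is the annihilator of the three components of $\n$. Let $\mathsf P$ be a bounded projection onto this range, and let $\mathsf G$ be a bounded right inverse of $\cL$ on it.

For $|p|\leq1/4$, by \eqref{eq:H} and \eqref{eq:Q}, the graph $p+F+\Omega\n$ is minimal if and only if
\[
\cL\Omega=-2mh_p+\mathcal N(p,\Omega),\qquad h_p=s^2\,\frac{(p+F)\cdot\n}{|p+F|^3}.
\]
Here $\mathcal N$ is continuous with values in $\mathscr Y$, and $|\mathcal N(p,0)|\leq C|m|\ep^\tau s^{-\tau}$. It is affine in the second derivatives of $\Omega$, and $\mathscr X$ embeds in $C^1$. So on a ball of radius $O(|m|)$ in $\mathscr X$, it is Lipschitz in $\Omega$ with constant $O(|m|)$.

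The contraction principle gives a solution $\Omega_p$ of $\Omega=\mathsf G\mathsf P(-2mh_p+\mathcal N)$. It depends continuously on $p$, and satisfies $\|\Omega_p\|\leq C|m|$ and $\|\mathcal N(p,\Omega_p)\|\leq C|m|\ep^\tau$. Its graph is minimal precisely when
\begin{equation}\label{eq:reduced}
\Phi(p):=\int_{p+\Cat}\frac{(x\cdot\n)\,\n}{r^3}=\frac1{2m}\int\mathcal N(p,\Omega_p)\,\n\,du\,dv .
\end{equation}
The right-hand side is $O(\ep^\tau)$, and $\Phi(0)=0$ by symmetry.

Since $\Cat$ is minimal, the tangential gradient of $x_j/r^3$ has integral zero. Therefore
\[
\partial_j\Phi_i(0)=\int_{\Cat}\frac{r^2\delta_{ij}-3x_ix_j}{r^5}.
\]
This matrix is trace-free and invariant under rotations about the axis. Its vertical entry is positive, because $r^2-3z^2=\cosh^2v-2v^2>0$. So it is invertible, and Brouwer's theorem gives a solution $p=O(\ep^\tau)$ of \eqref{eq:reduced}.

The resulting graph is embedded, since $|\Omega_p|_1\leq C|m|$. If $t$ is the constant component of $\Omega_p$, then $4\pi t=\int\psi_0\cL\Omega_p=-2\pi\kappa(0)m+o(m)$. The defect is $-2t$, as claimed.
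\end{proof}

\begin{proposition}\label{pro:counter}
Let $m>0$ and let $c/m$ be sufficiently large. There is a complete, asymptotically Schwarzschildean metric on $\R^3$, of mass $m$ and positive scalar curvature, containing a properly embedded minimal annulus which is asymptotic to a Euclidean catenoid of neck $c$.
\end{proposition}

\begin{proof}
By scaling, we take $c=1$ and $m$ small. Let $f=1+\frac m2(1+r^2)^{-1/2}$. The metric $f^4\delta$ has mass $m$ and scalar curvature $12mf^{-5}(1+r^2)^{-5/2}$.

Consider functions of $v\in[0,\infty)$ that decay like $e^{-v/2}$. On these, $\cL$ is an isomorphism from the weighted $C^2$ space to the weighted $C^0$ space, by variation of constants from infinity. The implicit function theorem then gives a decaying function $\Omega=O(m)$ whose graph over the upper half of $\Cat$ is $f^4\delta$-minimal. Cut it off near $v=0$ and extend it evenly. We obtain an embedded surface of revolution $\Sigma$, asymptotic to $\Cat$. On it, $H+4\partial_\nu\log f$ is supported in $\{|v|\leq1\}$ and is $O(m)$ with all its derivatives.

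Use cylindrical coordinates $(\rho,u,z)$. Choose $\phi(\rho,z)$, of size $O(m)$ in $C^4$ and supported in a fixed compact subset of $\{\rho>0\}$, such that
\[
H+4\partial_\nu\log f+\partial_\nu\phi=0\ \text{ on }\Sigma,\qquad\int_0^\infty\rho\,\phi\,d\rho=0\ \text{ for all }z .
\]
The second condition is arranged by a correction supported in $\{1/4<\rho<1/2\}$, away from $\Sigma$. With $\Delta_0=\partial_\rho^2+\partial_z^2$, it ensures that
\[
\beta(\rho,z)=-\frac12\int_0^\rho t\,\Delta_0\phi(t,z)\,dt
\]
also has compact support in $\{\rho>0\}$. Define
\[
\hat g=e^{2(\phi-\beta)}(d\rho^2+dz^2)+e^{2\beta}\rho^2du^2,\qquad g=f^4\hat g .
\]

On surfaces of revolution, the area element of $g$ is $e^\phi f^4$ times the Euclidean one. Hence $\Sigma$ is $g$-minimal. The formula for the curvature of a warped product, as in Brill's treatment of axisymmetric data \cite{Bri59}, gives
\[
\mathrm{Scal}_{\hat g}=-2e^{2(\beta-\phi)}\Big(\Delta_0\phi+\frac2\rho\partial_\rho\beta+|D\beta|^2\Big)=-2e^{2(\beta-\phi)}|D\beta|^2=O(m^2).
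\]
Thus $\mathrm{Scal}_g=f^{-5}(-8\Delta_{\hat g}f+\mathrm{Scal}_{\hat g}f)$ differs from the scalar curvature of $f^4\delta$ by $O(m^2)$, and only on a fixed compact set. It is therefore positive for small $m$.
\end{proof}

\end{document}
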